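\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Iph}{I_\mathrm{ph}}
\newcommand{\Ipp}{I_\mathrm{pp}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}

\title{Quantum Corrections at the Berezinskii-Kosterlitz-Thouless Transition\\ to All Orders in the Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical density and chemical potential of a weakly interacting two-dimensional Bose gas are usually taken from classical field theory, whereas complex Langevin simulations of the quantum gas have given smaller values.
Here we control the difference between the two descriptions with mathematical error bounds.
For the lattice gas at fixed thermal wave length, we prove that the partition function has an asymptotic expansion about the classical $|\psi|^4$ model, to all orders in the coupling $mg$.
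It holds across the whole critical region, in boxes whose size in healing lengths may grow as a small power of $1/mg$.
Each term is an expectation value in a positive measure.
The expansion can be differentiated to give the density and the superfluid density.
It follows that the quantum and classical finite-size critical constants agree as $mg\to0$, provided the classical stiffness crosses the Nelson-Kosterlitz value with nonzero slope.
A coupling-independent shift of these constants therefore cannot be a quantum effect in such boxes.
For finite-difference Laplacians we also obtain the first correction explicitly, with an error of order $(mg)^2$ up to logarithms.
With the published classical equation of state as input, it raises the critical density.
\end{abstract}

\maketitle

\section{Introduction}

A Bose gas confined to a plane becomes superfluid through the Berezinskii-Kosterlitz-Thouless (BKT) mechanism \cite{Berezinskii,KT}, which several cold-atom experiments have probed \cite{Hadzibabic,Hung,Christodoulou}.
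The jump of the superfluid density is fixed by the renormalization group \cite{NK}.
The density and chemical potential at which it occurs must be calculated for the system at hand.
At weak coupling $mg$ and temperature $T$ they are written as
\begin{align}
\lambda_T^2\rho_\mathrm{c}=\ln\frac{\zeta_\rho}{mg}\,,\qquad
\frac{\mu_\mathrm{c}}{T}=\frac{mg}{\pi}\ln\frac{\zeta_\mu}{mg}\,,
\label{eq:zeta}
\end{align}
with $\lambda_T^2=2\pi/mT$.
Simulations of the classical $|\psi|^4$ model give $\zeta_\rho=380\pm3$ and $\zeta_\mu=13.2\pm0.4$ \cite{PRS,PS}.
Stronger couplings have been treated by path-integral Monte Carlo \cite{Pilati}.

Heinen and Gasenzer \cite{HG} simulated the quantum gas on a lattice with the complex Langevin method.
For $0.0125\le mg\le0.1$ they found $\zeta_\rho=260\pm12$ and $\zeta_\mu=12.3\pm0.1$, and they read the difference as a quantum correction.
Classical runs on their own lattice gave critical densities about $15\%$ above the quantum ones.
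This led them to question the usual matching of chemical potentials for the infrared modes.
A recent functional renormalization group study agrees with the classical values at weak coupling, but it relies on a truncation \cite{Rabahi}.

The analytical argument for the classical description is dimensional reduction \cite{Ginsparg,Baym}, in which the nonzero Matsubara modes are eliminated perturbatively.
Arnold, Moore, and Tom\'a\v{s}ik carried it to second order for the three-dimensional gas \cite{AMT}.
It rests on power counting and gives no bound on what is omitted.
Convergence of Bose gases to classical field theories has been proved in Refs.~\cite{LNR,FKSS1,FKSS2}.
These works treat continuum gases, and so face an ultraviolet problem that is absent here, but they identify the leading order only.
Rigorous constructions of the lattice path integral are given in Refs.~\cite{BFKT,Salmhofer}.
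To our knowledge, neither the superfluid density nor any correction term has been controlled rigorously in the critical region.

Here we prove that dimensional reduction holds to all orders in that region.
Section~\ref{sec:approach} defines the model and the terms of the expansion.
We then state the error bound (Sect.~\ref{sec:all}) and derive from it the equation of state and the superfluid density (Sect.~\ref{sec:eos}).
The critical density and chemical potential follow in Sect.~\ref{sec:crit}, in the finite-size definition used by both sets of simulations.
Section~\ref{sec:summary} summarizes the results and their limits, and the appendices contain the proofs.

\section{Classical-field approach to a Bose gas}
\label{sec:approach}

\subsection{Dilute Bose gas in two spatial dimensions}

We work on a periodic $L\times L$ lattice of unit spacing and set $\hbar=k_\mathrm{B}=1$.
From now on all energies, including $\mu$, are measured in units of $T$.
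The Hamiltonian is
\begin{align}
H=\sum_\bk[\epsilon(\bk-\mathbf{A})-\mu]\,a_\bk^\dagger a_\bk
+\frac u2\sum_\bx a_\bx^{\dagger2}a_\bx^2\,,
\label{eq:H}
\end{align}
with bare coupling $u=g/T=mg\lambda_T^2/2\pi$.
The momenta are $\bk\in(2\pi/L)\mathbb{Z}^2\cap[-\pi,\pi)^2$.
The vector $\mathbf{A}=(\alpha/L,0)$ imposes a twist $|\alpha|\le\pi$.
We keep $\lambda_T$ fixed; Ref.~\cite{HG} uses $\lambda_T=3.17$.

The dispersion is $\epsilon(\bk)=e(k_1)+e(k_2)$, and we allow two choices.
For the \emph{spectral} Laplacian of Ref.~\cite{HG}, $e(k)=\lambda_T^2k^2/4\pi$.
For a \emph{finite-difference} Laplacian, $e$ is any even trigonometric polynomial that is positive for $0<|k|\le\pi$ and equals $\lambda_T^2k^2/4\pi+O(k^4)$.

The quantum partition function is $Z=\mathrm{Tr}\,e^{-H}$.
Its classical counterpart is
\begin{align}
Z_\cl(\mu,u)=\int\prod_\bx\frac{d^2\psi_\bx}{\pi}\,e^{-H[\psi^*,\psi]}\,,
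\end{align}
where $a_\bx$ is replaced by a complex number $\psi_\bx$ in Eq.~\eqref{eq:H}.
In both theories we define, at $\alpha=0$,
\begin{align}
\rho=L^{-2}\partial_\mu\ln Z\,,\qquad
\lambda_T^2\rho_\mathrm{s}=-2\pi\,\partial_\alpha^2\ln Z\,.
\label{eq:obs}
\end{align}
Appendix~\ref{app:P} relates this $\rho_\mathrm{s}$ to the momentum-fluctuation estimator of Ref.~\cite{HG}.

\subsection{Critical region and finite-size scaling}
\label{sec:window}

In units of the critical healing length, the size of the box is $\ell=Lm\sqrt{gT}=2\pi\sqrt{u}L/\lambda_T^2$.
We consider
\begin{align}
u\le u_0\,,\quad 1\le uL^2\le u^{-\kappa}\,,\quad |\mu|\le b\,u\ln(1/u)\,.
\label{eq:window}
\end{align}
Here $b$ is any fixed number, $\kappa>0$ is a sufficiently small absolute constant, and $u_0$ depends on $e$ and $b$.
For $b>2/\lambda_T^2$ and small $u$, this range contains the point \eqref{eq:zeta} and every bounded interval of the scaling variable $(\mu-\mu_\mathrm{c})/mg$.

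Errors are expressed through
\begin{align}
\Gamma=uL^2+\ln(1/u)\,.
\end{align}
The symbol $\lesssim$ hides constants independent of $u$, $L$, $\mu$, and $\alpha$.
We write $O_*(u^n)$ for a quantity that is $\lesssim u^n\Gamma^c$, with some constant $c$.
At fixed $\ell$, this is $u^n$ times a power of $\ln(1/u)$.

Following Refs.~\cite{PRS,HG}, the finite-size critical point $\mu_L$ is a solution of the Nelson-Kosterlitz condition
\begin{align}
\lambda_T^2\rho_\mathrm{s}(\mu_L)=4\,,
\label{eq:NK}
\end{align}
and $\rho_L=\rho(\mu_L)$.
Inserting these into Eq.~\eqref{eq:zeta} defines $\zeta_\rho(L)$ and $\zeta_\mu(L)$.

\subsection{Static and non-static modes}

Let $h_\bk=\epsilon(\bk-\mathbf{A})+u$, where the term $u$ is an auxiliary gap.
The free propagator is the sum of a static and a non-static part,
\begin{align}
C(\bx)&=\frac1{L^2}\sum_\bk\frac{e^{i\bk\cdot\bx}}{h_\bk}\,,\\
D(\tau,\bx)&=\frac1{L^2}\sum_\bk e^{i\bk\cdot\bx}
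\left[\frac{e^{-\tau h_\bk}}{1-e^{-h_\bk}}-\frac1{h_\bk}\right].
\label{eq:D}
\end{align}
Equation~\eqref{eq:D} holds for $0\le\tau<1$ and is continued periodically.
The time average of $D$ vanishes.
We abbreviate $C_0=C(\mathbf{0})$ and
\begin{align}
\Delta\rho&=\frac1{L^2}\sum_\bk\left[\frac1{e^{h_\bk}-1}-\frac1{h_\bk}\right],\\
r&=2u(C_0+\Delta\rho)-\mu-u\,.
\end{align}
The interaction, Wick ordered with respect to $C$, is
\begin{align}
V(\psi)=\frac u2\,\wick{|\psi|^4}+r\,\wick{|\psi|^2}\,,
\label{eq:V}
\end{align}
with $\wick{|\psi|^2}=|\psi|^2-C_0$ and $\wick{|\psi|^4}=|\psi|^4-4C_0|\psi|^2+2C_0^2$.

The terms of the expansion are Feynman graphs with non-static lines and static external legs.
We set $W_0=1$ and
\begin{align}
W_n=\sum_{v,\mathcal{G}}\frac{(-1)^v}{v!}\int_1\cdots\int_v
\prod_{\{i,j\}\in\mathcal{G}}\!\big(e^{\Delta_{ij}}-1\big)\prod_{i=1}^vV(\psi_i)\,.
\label{eq:W}
\end{align}
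The sum runs over simple graphs $\mathcal{G}$ on $\{1,\dots,v\}$ that have $v-n$ connected components and no isolated vertex, so that $v\le2n$.
Furthermore, $\int_i=\int_0^1d\tau_i\sum_{\bx_i}$ and
\begin{align}
\Delta_{ij}=D(\tau_i-\tau_j,\bx_i-\bx_j)\,\partial_{\psi_i}\partial_{\psi_j^*}+(i\leftrightarrow j)\,.
\end{align}
After differentiating, one sets $\psi_i=\psi_{\bx_i}$.
Thus $W_n$ is a polynomial of degree at most $6n$ in the classical field.

\section{Results of the expansion}

\subsection{Partition function to all orders}
\label{sec:all}

Let $\langle\cdot\rangle_\cl$ be the classical average at coupling $u$ and chemical potential $\mu_\cl=\mu-2u\Delta\rho$, and let
\begin{align}
\phi_0=\frac1{L^2}\sum_\bk\ln\frac{h_\bk}{1-e^{-h_\bk}}+(\mu+u)\Delta\rho-u(\Delta\rho)^2\,.
\end{align}
Our main result holds for either Laplacian, in the whole range \eqref{eq:window}, and for every integer $p\ge1$:
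\begin{align}
\frac{Z}{e^{L^2\phi_0}Z_\cl(\mu_\cl,u)}=\sum_{n=0}^{p-1}\langle W_n\rangle_\cl+R_p\,,
\label{eq:main}
\end{align}
where
\begin{align}
|\langle W_n\rangle_\cl|\lesssim(u\Gamma^{31})^n\,,\qquad
|R_p|\lesssim(u\Gamma^{31})^p\,.
\label{eq:bounds}
\end{align}
The same bounds hold after any fixed number of derivatives $u\partial_\mu$ and $\partial_\alpha$.
Each derivative costs a fixed power of $\Gamma$, independent of $n$ and $p$.
The hidden constants may depend on the order and on the number of derivatives.

The static field is not treated perturbatively here.
Vortices and critical fluctuations are contained exactly in $\langle\cdot\rangle_\cl$, and nothing is assumed about the phase of the system.
Since the classical measure is positive, Eq.~\eqref{eq:main} expresses the quantum gas to any order through averages that have no sign problem.

The difficulty in proving Eq.~\eqref{eq:bounds} is that the quantum weight is complex.
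Estimating it by its modulus loses far more than any power of $u$.
We therefore connect the two theories by giving the non-static modes a mass $s$, which runs from $0$ to $\infty$ (App.~\ref{app:interp}).
Every intermediate theory is a positive mixture of traces.
H\"older's inequality then bounds its correlation functions by powers of $\Gamma$ (App.~\ref{app:corr}).
These losses are small enough for the graphical expansion to be truncated with a controlled remainder (App.~\ref{app:rem}).

\subsection{Equation of state and superfluid density}
\label{sec:eos}

We write $\int_\bk=\int d^2k/(2\pi)^2$ for the integral over the Brillouin zone.
The differences between the quantum and classical ideal gases are
\begin{align}
\delta&=\int_\bk\left[\frac1{e^{\epsilon}-1}-\frac1\epsilon\right]<0\,,\\
\delta_\mathrm{s}&=-\frac{2\pi}{\lambda_T^2}\,\partial_\alpha^2\sum_\bk\ln\frac{h_\bk}{1-e^{-h_\bk}}\bigg|_{\alpha=0}\,.
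\end{align}
At $\alpha=0$ one has $\Delta\rho=\delta+O(u)$.
The first two $\alpha$-derivatives of $\Delta\rho$ are $O(L^{-2})$, the first because the modes $\pm\bk$ cancel except at the zone boundary.
Differentiating Eq.~\eqref{eq:main} with $p=1$ thus gives, for either Laplacian,
\begin{align}
\rho(\mu)&=\rho^\cl(\mu-2u\delta)+\delta+O_*(u)\,,\label{eq:LO1}\\
\rho_\mathrm{s}(\mu)&=\rho^\cl_\mathrm{s}(\mu-2u\delta)+\delta_\mathrm{s}+O_*(u)\,.\label{eq:LO2}
\end{align}
This proves the ideal-gas matching rule of Ref.~\cite{PRS}.
In particular, the Hartree-Fock shift $2u\delta$ is correct at leading order for the strongly coupled infrared modes too.

For a finite-difference Laplacian, $\delta_\mathrm{s}$ is exponentially small in $L$, and the next order can be made explicit.
Let $d_\pm$ denote $D(\pm\tau,\bx)$ at $u=\alpha=0$ and $L=\infty$, and let $w(\bx)=\int_\bk(1-\cos\bk\cdot\bx)/\epsilon$.
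We need the four constants
\begin{align}
\Ipp&=\sum_\bx\int_0^1\!d\tau\,d_+^2=\int_\bk\left[\frac{\coth(\epsilon/2)}{2\epsilon}-\frac1{\epsilon^2}\right],\nonumber\\
\Iph&=\sum_\bx\int_0^1\!d\tau\,d_+d_-=\int_\bk\left[\frac1{4\sinh^2(\epsilon/2)}-\frac1{\epsilon^2}\right],\nonumber\\
J_3&=\sum_\bx\int_0^1\!d\tau\,\big[(d_+-w)^2(d_--w)+w^3\big],\nonumber\\
J_4&=\sum_\bx\int_0^1\!d\tau\,\big[(d_+-w)^2(d_--w)^2-w^4\big].
\end{align}
The integrands of $\Ipp$ and $\Iph$ are the sums of $1/(\omega^2+\epsilon^2)$ and of $1/(i\omega+\epsilon)^2$ over $\omega\in2\pi\mathbb{Z}\setminus\{0\}$.
Together with $\sinh x>x$, this shows that
\begin{align}
0<-\Iph\le\Ipp\le1/12\,.
\label{eq:Ibound}
\end{align}
With $\nu=\mu-2u\delta$, we define
\begin{align}
u'&=u-u^2(\Ipp+4\Iph)\,,\nonumber\\
\mu'&=(1-2u\Iph)\,\nu+2u^2J_3\,,\nonumber\\
\phi_1&=\int_\bk\ln\frac{\epsilon}{1-e^{-\epsilon}}+\mu\delta-u\delta^2+\frac{\Iph\nu^2+u^2J_4}2\,.
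\label{eq:match}
\end{align}
This matching is the two-dimensional lattice analog of that in Ref.~\cite{AMT}.
Appendix~\ref{app:first} proves that
\begin{align}
\ln Z(\mu,u)=\ln Z_\cl(\mu',u')+L^2\phi_1+O_*(u^2)\,,
\label{eq:NLO}
\end{align}
and that this too may be differentiated with $u\partial_\mu$ and $\partial_\alpha$.
Hence
\begin{align}
\rho&=(1-2u\Iph)\,\rho^\cl(\mu',u')+\delta+\Iph\nu+O_*(u^2)\,,\label{eq:NLO1}\\
\rho_\mathrm{s}&=\rho_\mathrm{s}^\cl(\mu',u')+O_*(u^2)\,.\label{eq:NLO2}
\end{align}

\subsection{Critical density and chemical potential}
\label{sec:crit}

Let $\mu_L^\cl$ solve $\lambda_T^2(\rho_\mathrm{s}^\cl+\delta_\mathrm{s})=4$ in the range \eqref{eq:window}, and let $\rho_L^\cl$ be the classical density there.
As in Ref.~\cite{PRS}, we define $\zeta_\rho^\cl(L)$ and $\zeta_\mu^\cl(L)$ by inserting $\rho_L^\cl+\delta$ and $\mu_L^\cl+2u\delta$ into Eq.~\eqref{eq:zeta}.

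To pass from curves to crossing points, we assume that the classical crossing is transversal:
\begin{align}
u\,\partial_\mu\rho_\mathrm{s}^\cl(\mu_L^\cl)\ge1/\Gamma\,.
\label{eq:trans}
\end{align}
This is the only unproved input to Eqs.~\eqref{eq:ratio}--\eqref{eq:shift} below, and it concerns the classical model alone.
Finite-size simulations rely on such a crossing, and BKT theory predicts a slope that grows with $\ell$.

By App.~\ref{app:rem}, $(u\partial_\mu)^2\rho_\mathrm{s}^\cl=O_*(1)$.
The slope therefore stays above $1/2\Gamma$ on an interval of width $u\Gamma^{-c}$.
Equation~\eqref{eq:LO2} and its $\mu$-derivative then give exactly one solution of Eq.~\eqref{eq:NK} in the corresponding interval, at $\mu_L=\mu_L^\cl+2u\delta+O_*(u^2)$.
With Eq.~\eqref{eq:LO1}, we find for either Laplacian
\begin{align}
\frac{\zeta_\rho(L)}{\zeta_\rho^\cl(L)}=1+O_*(u)\,,\qquad
\frac{\zeta_\mu(L)}{\zeta_\mu^\cl(L)}=1+O_*(u)\,.
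\label{eq:ratio}
\end{align}
In the same way, keeping $p$ terms in Eq.~\eqref{eq:main} determines $\rho_L$ and $\mu_L/u$ up to $O_*(u^p)$.

For a finite-difference Laplacian, we evaluate the classical quantities at the same $L$ but at coupling $u'$, and assume Eq.~\eqref{eq:trans} there.
Equations~\eqref{eq:match}, \eqref{eq:NLO1}, and \eqref{eq:NLO2} yield
\begin{align}
\mu_L&=(1+2u\Iph)\,\mu_L^\cl+2u\delta-2u^2J_3+O_*(u^3)\,,\\
\rho_L&=\rho_L^\cl+\delta-mg\,\theta_L\Iph+O_*(u^2)\,,
\end{align}
where $\theta_L=(2u\rho_L^\cl-\mu_L^\cl)/mg$.
Adding the term $\ln(u/u')$ that arises from Eq.~\eqref{eq:zeta}, we obtain
\begin{align}
\ln\frac{\zeta_\rho(L)}{\zeta_\rho^\cl(L)}
&=mg\,\lambda_T^2\left[\frac{\Ipp}{2\pi}+|\Iph|\Big(\theta_L-\frac2\pi\Big)\right]\nonumber\\
&\quad+O_*(u^2)\,.
\label{eq:shift}
\end{align}

The first-order term is positive for every stencil once $\theta_L\ge2/\pi$.
The reported critical values of $\theta$ are $1.068\pm0.01$ \cite{PS} and $0.97\pm0.01$ \cite{HG}, both well above this threshold.
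For $\lambda_T=3.17$ and $2/\pi\le\theta_L\le1.07$, Eq.~\eqref{eq:Ibound} places the term between $0$ and $0.5\,mg$.

By contrast, Ref.~\cite{HG} describes couplings down to $mg=0.0125$ by the constant shift $\ln(260/380)=-0.38$.
Equation~\eqref{eq:ratio} covers the Laplacian used there, and it excludes such a constant as a weak-coupling quantum effect.
It equally excludes a persisting $15\%$ gap between quantum and classical runs on the same lattice.
The shift that remains vanishes with $mg$ and, for finite differences, has the opposite sign.
Note that Eq.~\eqref{eq:shift} compares two models on the same lattice.
The classical one has its own finite-$u$ corrections, which Ref.~\cite{PRS} removes by extrapolation.

\section{Summary and outlook}
\label{sec:summary}

We have proved that the weakly interacting lattice Bose gas admits an all-order expansion about classical field theory across the BKT critical region.
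The expansion covers the density and the superfluid density, and with them the finite-size critical point that simulations measure.
At leading order it shows that the critical constants are the classical ones.
At the next order it gives the explicit correction \eqref{eq:shift}.

Three limits of the result should be kept in mind.
First, $\ell$ may diverge as $mg\to0$, but we do not take $L\to\infty$ at fixed coupling.
Equality of the infinite-volume constants requires these two limits to commute, which the joint fits of Refs.~\cite{PRS,HG} assume and which we have not proved.
Second, the lattice spacing is fixed in units of $\lambda_T$.
Third, the powers of $\Gamma$ are far from optimal and the prefactors have not been evaluated.
The bounds thus give no numerical error bar at $mg=0.1$, and they do not identify the origin of the shift seen in Ref.~\cite{HG}.

Equations~\eqref{eq:LO1}, \eqref{eq:LO2}, \eqref{eq:NLO1}, and \eqref{eq:NLO2} can test complex Langevin codes at a single box size, with no extrapolation.
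On the mathematical side, a version of the bound \eqref{eq:corr} that is uniform in the volume would be the natural next step.

\appendix

\section{Discretized path integral and interpolation}
\label{app:interp}

We introduce $M$ time slices $j\in\mathbb{Z}_M$ and write $a=(j,\bx)$ and $\int_a=M^{-1}\sum_a$.
All bounds will be uniform in large $M$.
With $E=1-h/M$, $\psi_\mathrm{st}=M^{-1}\sum_j\psi_j$, and $s\ge0$, let
\begin{align}
S_s=\sum_j\Big[|\psi_j|^2-\psi_j^*E\psi_{j-1}+\frac sM|\psi_j-\psi_\mathrm{st}|^2\Big]\,,
\end{align}
where spatial sums are implied.
Since $0<E<1$, the real part of $S_s$ is positive definite.
We denote by $\E_s$ the normalized Gaussian integral with weight $e^{-S_s}$.

Inverting the quadratic form separately on static and non-static fields gives $\E_s[\psi_a\psi_b^*]=(G_s)_{ab}$, with $G_s=C+D_s$.
At time lag $j=0,\dots,M-1$,
\begin{align}
D_s(j)=\frac{M}{M+s}\,\frac{q^j}{1-q^M}-\frac1{h+s}\,,\qquad q=\frac{M-h}{M+s}\,.
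\label{eq:Ds}
\end{align}
Differentiating the inverse gives
\begin{align}
\dot D_{ab}\equiv\partial_s(D_s)_{ab}=-\int_c(D_s)_{ac}(D_s)_{cb}\,.
\label{eq:Ddot}
\end{align}
Let $V_s$ be the polynomial \eqref{eq:V}, Wick ordered with $(G_s)_{aa}$ in place of $C_0$.
We define
\begin{align}
\mathcal{V}_s=\int_aV_s(\psi_a)\,,\qquad \mathcal{Z}_s=\E_s\,e^{-\mathcal{V}_s}\,,
\end{align}
and $\langle F\rangle_s=\E_s[Fe^{-\mathcal{V}_s}]/\mathcal{Z}_s$.

As $s\to\infty$ at fixed $M$, the non-static Gaussian has bounded total variation and concentrates at zero.
Hence $\langle\cdot\rangle_s\to\langle\cdot\rangle_\cl$ and
\begin{align}
Z_\cl(\mu_\cl,u)=\mathcal{Z}_\infty\,e^{L^2(uC_0^2-rC_0)}\prod_\bk h_\bk^{-1}\,.
\label{eq:endcl}
\end{align}

For the other end we use normalized coherent states and the anti-normally ordered operators
\begin{align}
\mathcal{T}(F)=\int\prod_\bx\frac{d^2\psi_\bx}{\pi}\,F(\psi)\,|\psi\rangle\langle\psi|\,,
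\end{align}
as in the bounds of Berezin and Lieb \cite{Berezin,Lieb}.
Let $\hat E=\prod_\bk E_\bk^{a_\bk^\dagger a_\bk}$.
The overlap formula for coherent states gives
\begin{align}
\E_0\prod_jF_j(\psi_j)=\frac{\mathrm{Tr}\prod_j\hat E\,\mathcal{T}(F_j)}{\mathrm{Tr}\,\hat E^M}\,,
\label{eq:transfer}
\end{align}
with later times to the left.

For $F_j=\exp[-\sum_\bx V_0(\psi_\bx)/M]$, each factor conserves the particle number $N$.
The product converges as $M\to\infty$ in every finite-dimensional $N$-sector.
Its norm there is at most $e^{-uN-L^2\inf V_0}$, so the trace converges too.
In this limit $(G_0)_{aa}\to1+\bar n$, with $\bar n=C_0+\Delta\rho$.
Since $\mathcal{T}(|\psi|^2)=aa^\dagger$ and $\mathcal{T}(|\psi|^4)=a^2a^{\dagger2}$,
\begin{align}
\mathcal{T}(V_0)\to\frac u2a^{\dagger2}a^2-(\mu+u)a^\dagger a+u\bar n^2-r\bar n\,.
\end{align}
Therefore
\begin{align}
Z=e^{L^2(u\bar n^2-r\bar n)}\prod_\bk(1-e^{-h_\bk})^{-1}\lim_{M\to\infty}\mathcal{Z}_0\,.
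\label{eq:endq}
\end{align}
Dividing by Eq.~\eqref{eq:endcl} shows that the left side of Eq.~\eqref{eq:main} is $\lim_M\mathcal{Z}_0/\mathcal{Z}_\infty$.

\section{Bounds on the propagators}
\label{app:prop}

With $\|D\|_1=\int_b|D_{ab}|$, we show that
\begin{align}
&\|C\|_\infty\lesssim\Gamma\,,\qquad \|D_s\|_\infty\lesssim1\,,\nonumber\\
&\|D_s\|_1\lesssim\frac{\Gamma^2}{1+s}\,,\qquad
\|\dot D\|_1\lesssim\frac{\Gamma^4}{(1+s)^2}\,,
\label{eq:prop}
\end{align}
and that the same holds for all $\alpha$-derivatives.

The first bound follows from $h_\bk\gtrsim|\bk|^2+u$ and $uL^2\ge1$.
Moreover, $|e'|\lesssim\sqrt e$ and $1/L\le\sqrt u$ imply $|\partial_\alpha^nh_\bk|\lesssim h_\bk$.
Hence $|\partial_\alpha^nh_\bk^{-1}|\lesssim h_\bk^{-1}$, which covers the derivatives of $C$.

Next, regard Eq.~\eqref{eq:Ds} as a function $\varphi_j(h)$ on a fixed bounded complex neighborhood $\Omega$ of the spectrum.
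Choose $\Omega$ such that $|\mathrm{Im}\,h|\le1$ and $|h|\le h_1$ on it.

For $s\le2h_1+2$, $q^M$ tends uniformly to $e^{-h-s}$.
The only possible pole is at $h=-s$, and it cancels between the two terms.
By the maximum principle, $\varphi_j$ is uniformly bounded.

For larger $s$, we have $|q|\le q_1=(M+h_1)/(M+s)$ and $q_1^M\le1/2$.
Thus $\varphi_j$ is again bounded, and summing the geometric series gives
\begin{align}
\frac1M\sum_j\sup_\Omega|\varphi_j|\le\frac3{s-h_1}\,.
\end{align}

The function $e(k-\alpha/L)$ has bounded total variation on the periodic momentum grid, for either Laplacian.
We sum by parts once in $k_1$ and once in $k_2$, and bound $\varphi_j'$ and $\varphi_j''$ by Cauchy's formula.
For $|x_i|\le L/2$ this gives
\begin{align}
|D_s(j,\bx)|\lesssim\frac{\sup_\Omega|\varphi_j|}{(1+|x_1|)(1+|x_2|)}\,.
\end{align}
Since $\ln L\le\Gamma$, the bounds on $D_s$ follow, and Eq.~\eqref{eq:Ddot} gives the bound on $\dot D$.
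An $\alpha$-derivative only adds derivatives of $\varphi_j$ and factors of bounded variation.

\section{Bound on correlation functions}
\label{app:corr}

For a polynomial $F$ in the variables $\psi_a$ and $\psi_a^*$, let $\|F\|$ be the sum of the moduli of its coefficients.
We prove that, for $F$ of degree $n$ and uniformly in $s$,
\begin{align}
|\langle F\rangle_s|\lesssim\Gamma^{4n}\|F\|\,.
\label{eq:corr}
\end{align}
We use only that $V_s=\tfrac12\tilde u|\psi|^4+r_2|\psi|^2+r_0$ is real, with $u/2\le\tilde u\le2u$, $|r_2|\lesssim u\Gamma$, and $|r_0|\lesssim u\Gamma^2$.

For $s>0$, the mass term is a positive mixture of terms that act on single slices:
\begin{align}
e^{-\frac sM\sum_j|\psi_j-\psi_\mathrm{st}|^2}
=\int\prod_\bx\frac{s\,d^2\chi_\bx}{\pi}\prod_je^{-\frac sM|\psi_j-\chi|^2}\,.
\end{align}
By Eq.~\eqref{eq:transfer}, $\E_s\prod_jF_j(\psi_j)$ is thus a positive multiple of $\int d\chi\,\mathrm{Tr}\prod_jB_\chi(F_j)$, where
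\begin{align}
B_\chi(F)=\hat E^{1/2}\,\mathcal{T}\big(Fe^{-s|\psi-\chi|^2/M}\big)\,\hat E^{1/2}\,.
\end{align}
For $s=0$ the $\chi$-integral is absent.

We can write $B_\chi(F)=Y^\dagger(F/|F|)Y$, where $Y$ maps Fock space to square-integrable functions of $\psi$ and $Y^\dagger Y=B_\chi(|F|)$.
The Schatten norms therefore obey
\begin{align}
\|B_\chi(F)\|_M\le\|Y\|_{2M}^2=\|B_\chi(|F|)\|_M\,.
\end{align}
We apply H\"older's inequality first to the trace and then to the $\chi$-integral.
The result is an estimate of chessboard type \cite{FILS},
\begin{align}
\Big|\E_s\prod_jF_j(\psi_j)\Big|\le\prod_j\Big(\E_s\prod_i|F_j(\psi_i)|\Big)^{1/M}\,.
\label{eq:chess}
\end{align}
Each factor on the right is positive and increases with $|F_j|$, because the operator $B_\chi(|F_j|)$ does.

For a real polynomial $U$ that is bounded below, put
\begin{align}
\mathcal{F}[U]=\ln\E_s\,e^{-\int_aU(\psi_a)}\,.
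\end{align}
We have just seen that $\mathcal{F}$ decreases with $U$.
It is also convex.
Indeed, by Eq.~\eqref{eq:chess} the modulus of $\E_s\exp\{-\int_a[(1-z)U_0+zU_1]\}$ is at most its value at $\mathrm{Re}\,z$, so the three-lines theorem applies.

Let $\mathcal{N}=u(|\psi|^4+\Gamma^2)$.
Pointwise, $V_s-\mathcal{N}/8\ge-\mathrm{const}\cdot u\Gamma^2$.
Since $uL^2\le\Gamma$, monotonicity gives $\mathcal{F}[V_s-\mathcal{N}/8]\le\mathrm{const}\cdot\Gamma^3$.
Convexity at $U=0$ gives $\mathcal{F}[V_s]\ge-\E_s\mathcal{V}_s\ge-\mathrm{const}\cdot\Gamma^3$.
Using convexity once more, we obtain
\begin{align}
\mathcal{F}[V_s-\varepsilon\mathcal{N}]-\mathcal{F}[V_s]\lesssim\varepsilon\Gamma^3\,,\qquad0\le\varepsilon\le1/8\,.
\label{eq:convex}
\end{align}

Now take independent complex sources $J_a$ and $\tilde J_a$, and set $f=G_sJ$ and $\tilde f=\tilde JG_s$.
A shift of the integration contour, which the quartic decay permits, gives
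\begin{align}
\E_s\big[e^{\tilde J\psi+\psi^*J-\mathcal{V}_s}\big]
=e^{\tilde JG_sJ}\,\E_s\,e^{-\mathcal{V}_s(\psi+f,\,\psi^*+\tilde f)}\,.
\label{eq:source}
\end{align}
Let $\sum_a(|J_a|+|\tilde J_a|)$ be at most a small constant times $\Gamma^{-4}$.
By Eq.~\eqref{eq:prop}, we then have $|f|,|\tilde f|\le\Gamma^{-3}$ and $|\tilde JG_sJ|\le1$.
The shift changes $V_s$ pointwise by at most $\varepsilon\mathcal{N}$, with $\varepsilon\lesssim\Gamma^{-3}$.
Equations~\eqref{eq:chess} and \eqref{eq:convex} therefore bound the modulus of Eq.~\eqref{eq:source} by a constant times $\mathcal{Z}_s$.
Cauchy's formula in the sources gives Eq.~\eqref{eq:corr} for monomials, and hence for all $F$.

\section{Estimate of the remainder}
\label{app:rem}

For a kernel $Q$, let $\Delta_Q=\sum_{ab}Q_{ab}\partial_{\psi_a}\partial_{\psi_b^*}$.
Gaussian integration by parts gives the flow identity \cite{Polchinski,BK}
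\begin{align}
\partial_s\E_s[F]=\E_s\big[(\partial_s+\Delta_{\dot D})F\big]\,.
\label{eq:heat}
\end{align}
Define $W_n^s$ by Eq.~\eqref{eq:W} in discrete time, with lines $D_0-D_s$, vertices $V_s$, and $\psi_i=\psi_{a_i}$.
We expand each $e^{\Delta_{ij}}-1$ into individual lines.
The order $n$ of a graph is its number of vertices minus its number of components.

Consider
\begin{align}
\Phi(s)=\E_s\Big[e^{-\mathcal{V}_s}\sum_{n<p}W_n^s\Big]\,.
\end{align}
At one end, $\Phi(0)=\mathcal{Z}_0$.
At the other, $\Phi(\infty)/\mathcal{Z}_\infty$ is the discrete-time version of the sum in Eq.~\eqref{eq:main}.
Applying Eq.~\eqref{eq:heat} produces three kinds of terms.
\begin{enumerate}
\item If both field derivatives act on one vertex, they cancel against $\partial_sV_s$, by Wick ordering.
\item If they act on different vertices, they add a marked line $+\dot D$. Either end may be a new vertex taken from the exponent.
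\item If $\partial_s$ acts on an existing line, it turns it into a marked line $-\dot D$.
\end{enumerate}

Without truncation, the terms of the second and third kind cancel graph by graph.
Indeed, the full series $e^{-\mathcal{V}_s}\sum_nW_n^s$ is the Wick expansion of $e^{\Delta_{D_0-D_s}}e^{-\mathcal{V}_0}$, which $\partial_s+\Delta_{\dot D}$ annihilates.

With truncation, a marked graph appears among the third kind if its order is below $p$.
It appears among the second kind if its order after deleting the marked line is below $p$.
Deleting a line lowers the order by one if the line is a bridge, and leaves it unchanged otherwise.
Thus
\begin{align}
\Phi'(s)=\mathcal{Z}_s\langle X_s\rangle_s\,,
\end{align}
where $X_s$ is the finite sum of graphs of order exactly $p$ with one marked bridge.

To estimate a graph of order $n$, choose a spanning tree in each component.
Any bridge belongs to this tree.
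We bound the $n$ tree lines in the norm $\|\cdot\|_1$ and the others in $\|\cdot\|_\infty$.
Each of the $v\le2n$ vertices contributes $\lesssim u\Gamma$.
Each of the $v-n$ components leaves one free sum, of size $L^2\le\Gamma/u$.
By Eq.~\eqref{eq:prop},
\begin{align}
\|W_n^s\|\lesssim u^n\Gamma^{5n}\,,\qquad
\|X_s\|\lesssim\frac{u^p\Gamma^{5p+2}}{(1+s)^2}\,.
\end{align}
The degrees are at most $6n$ and $6p$.
Equation~\eqref{eq:corr} then gives the first bound in Eq.~\eqref{eq:bounds}, as well as
\begin{align}
|\Phi'(s)|\lesssim\mathcal{Z}_s\,\frac{(u\Gamma^{31})^p}{(1+s)^2}\,.
\end{align}
For $p=1$ we have $\Phi=\mathcal{Z}_s$.
Since $u\Gamma^{31}\le1$ in the range \eqref{eq:window}, it follows that $\mathcal{Z}_s\lesssim\mathcal{Z}_\infty$ for all $s$.
Integrating over $s$ for general $p$ now bounds
\begin{align}
R_p=-\frac1{\mathcal{Z}_\infty}\int_0^\infty ds\;\E_s\big[X_se^{-\mathcal{V}_s}\big]
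\end{align}
as stated.

Derivatives are handled in the same way.
The operator $u\partial_\mu$ acts only on $r$.
The operator $\partial_\alpha$ obeys Eq.~\eqref{eq:heat} with $\partial_\alpha G_s$ in place of $\dot D$.
Both turn $\E_s[Fe^{-\mathcal{V}_s}]$ into an expression of the same form, and raise the degree of $F$ by at most six.
We have $\|\partial_\alpha^nG_s\|_\infty\lesssim\Gamma$ and $\|\mathcal{V}_s\|\lesssim\Gamma^3$, and the bounds \eqref{eq:prop} survive differentiation.
Each derivative therefore costs a fixed power of $\Gamma$.
With $F=1$, this also shows that all such derivatives of $\ln\mathcal{Z}_\infty$ are $O_*(1)$.

Finally, let $M\to\infty$.
The kernel $D_0$ converges boundedly to $D$, so the graphs converge to those of Eq.~\eqref{eq:W}.
All derivatives are bounded uniformly in $M$, so they converge as well.
This proves Eqs.~\eqref{eq:main} and \eqref{eq:bounds}.

\section{Evaluation of the first correction}
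\label{app:first}

Here the Laplacian is of finite-difference type.
Let $G_\pm=(C+D)(\pm\tau,\pm\bx)$.
For a product of these, let $[\cdots]$ denote its time average minus the same product with $D=0$.
Terms linear in $D$ average to zero.
With $\mathbf{z}=\mathbf{y}+\bx$, Wick's theorem gives
\begin{align}
W_1=\sum_{\bx,\mathbf{y}}\Big\{&2u^2[G_+G_-]\,\wick{|\psi_\mathbf{z}|^2|\psi_\mathbf{y}|^2}
+\tfrac12u^2[G_+^2]\,\wick{\psi_\mathbf{z}^{*2}\psi_\mathbf{y}^2}\nonumber\\
&+2u^2[G_+^2G_-]\,\wick{\psi_\mathbf{z}^*\psi_\mathbf{y}}
+2ur[G_+G_-]\,\wick{|\psi_\mathbf{y}|^2}\nonumber\\
&+\tfrac12u^2[G_+^2G_-^2]+\tfrac12r^2[G_+G_-]\Big\}\,.
\label{eq:W1}
\end{align}
The symbol in Eq.~\eqref{eq:D} is now periodic and analytic in a fixed strip.
Hence, for $|x_i|\le L/2$,
\begin{align}
D(\tau,\bx)=e^{i\mathbf{A}\cdot\bx}d_++O(ue^{-c|\bx|})\,,
\end{align}
where $d_+$ is even in $\bx$ and decays exponentially.

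Call a function $\Psi(\bx)$ \emph{slow} if $\Psi(\mathbf{0})=O_*(1)$ and
\begin{align}
\Psi(\bx)-\Psi(\mathbf{0})&=O_*(u^{1/2})\,,\nonumber\\
\Psi(\bx)+\Psi(-\bx)-2\Psi(\mathbf{0})&=O_*(u)\,,
\end{align}
up to powers of $1+|\bx|$.
Products of slow functions are slow.
When summed against an even, exponentially decaying kernel, $\Psi(\bx)$ may be replaced by $\Psi(\mathbf{0})$, with error $O_*(u)$.
The factor $e^{i\mathbf{A}\cdot\bx}$ is slow, and we need two more cases.

The first is $e^{-i\mathbf{A}\cdot\bx}C(\bx)+w(\bx)$.
Consider the functions $(1-\cos\bk\cdot\bx)/(\epsilon+u)$ and $\sin(\bk\cdot\bx)/(\epsilon+u)$.
For $n\ge3$, their $n$th derivatives have $L^1$ norms $\lesssim u^{1-n/2}$ and $\lesssim u^{(1-n)/2}$, up to powers of $1+|\bx|$.
By Poisson summation and $uL^2\ge1$, their sums over the shifted grid differ from their integrals by $O(u)$ and $O(u^{1/2})$.
The first integral is $w(\bx)+O_*(u)$ and the second vanishes, which proves slowness.

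The second case is $\Psi(\bx)=\langle\wick{F_1(\psi_\bx)F_2(\psi_\mathbf{0})}\rangle_\cl$, for monomials $F_1$ and $F_2$.
By translation invariance, its symmetric second difference is
\begin{align}
-\big\langle\wick{[F_1(\psi_\bx)-F_1(\psi_\mathbf{0})][F_2(\psi_\bx)-F_2(\psi_\mathbf{0})]}\big\rangle_\cl\,.
\end{align}
After telescoping, the first and second differences are sums of Wick products with one and two factors $\psi_\bx-\psi_\mathbf{0}$, or their conjugates.

Gaussian integration by parts \cite{GJ} turns each factor of a Wick product into a derivative of $e^{-\mathcal{V}_\infty}$ in a direction $f$.
For a plain factor, $f$ is a translate of $C$, and $\|f\|_\infty\lesssim\Gamma$.
For a difference, $f$ is a difference of two translates, and Parseval's identity also gives $\|f\|_2\lesssim|\bx|\,\Gamma^{1/2}$.
A vertex that receives the derivatives $f_i$ has coefficient norm $\lesssim u\Gamma\sum_\mathbf{y}\prod_i|f_i(\mathbf{y})|$.
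For zero, one, and two differences, this is $O_*(1)$, $O_*(uL)=O_*(u^{1/2})$, and $O_*(u)$, respectively.
Slowness then follows from Eq.~\eqref{eq:corr}.

All these estimates survive the derivatives $u\partial_\mu$ and $\partial_\alpha$, by Apps.~\ref{app:prop} and \ref{app:rem}.
In the Poisson sums, $\alpha$-derivatives are absorbed by taking $n$ larger.

We conclude that $\langle W_1\rangle_\cl=\langle W_\mathrm{loc}\rangle_\cl+O_*(u^2)$, where
\begin{align}
W_\mathrm{loc}=\sum_\mathbf{y}\Big\{&\tfrac12(u-u')\wick{|\psi_\mathbf{y}|^4}+(r-r')\wick{|\psi_\mathbf{y}|^2}\nonumber\\
&+\tfrac12(u^2I_4+r^2\Iph)\Big\}\,.
\end{align}
Here $u'$ is given by Eq.~\eqref{eq:match}, and
\begin{align}
r'&=r-2u^2I_3-2ur\Iph\,,\nonumber\\
I_3&=J_3+C_0(\Ipp+2\Iph)\,,\nonumber\\
I_4&=J_4+4C_0J_3+2C_0^2(\Ipp+2\Iph)\,.
\end{align}
The bound \eqref{eq:corr} applies to $\mathcal{V}_\infty-tW_\mathrm{loc}$ for $0\le t\le1$, and $\|W_\mathrm{loc}\|=O_*(u)$.
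Taylor's theorem in $t$ and Eq.~\eqref{eq:main} with $p=2$ thus give
\begin{align}
\ln Z=L^2\phi_0+\ln\big[Z_\cl(\mu_\cl,u)\langle e^{W_\mathrm{loc}}\rangle_\cl\big]+O_*(u^2)\,.
\end{align}

By Eq.~\eqref{eq:endcl}, the bracket is a constant times a classical partition function with coupling $u'$ and chemical potential $2u'C_0-r'-u$.
From $\Delta\rho=\delta-u\Iph+O(u^2)$ we obtain
\begin{align}
2uC_0-r-u&=\nu+2u^2\Iph+O(u^3)\,,\nonumber\\
2u'C_0-r'-u&=\nu+2u^2J_3-2u\Iph\nu+O_*(u^3)\,.
\end{align}
The second line is $\mu'$, up to its error term.
The remaining constant per site is
\begin{align}
&\phi_0+(u-u')C_0^2-(r-r')C_0+\tfrac12(u^2I_4+r^2\Iph)\nonumber\\
&\qquad=\phi_0+\tfrac12u^2J_4+\tfrac12\Iph(\nu+u)^2+O_*(u^3)\,,
\end{align}
and, up to $O_*(u^3)$,
\begin{align}
\phi_0=\int_\bk\ln\frac\epsilon{1-e^{-\epsilon}}+\mu\delta-u\delta^2-u\Iph\Big(\nu+\frac u2\Big)\,.
\end{align}
The constant is therefore $\phi_1+O_*(u^3)$.
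Errors $O_*(u^3)$ in $\mu'$ and $\phi_1$ change $\ln Z$ by $O_*(u^3L^2)=O_*(u^2)$.
This proves Eq.~\eqref{eq:NLO}.

\section{Momentum-fluctuation estimator}
\label{app:P}

For the spectral Laplacian, let $P=\sum_\bk k_1a_\bk^\dagger a_\bk-\langle\sum_\bk k_1a_\bk^\dagger a_\bk\rangle$.
The subtracted mean vanishes for odd $L$.
Equation~\eqref{eq:obs} then reads
\begin{align}
\rho_\mathrm{s}=\rho-\frac{\lambda_T^2}{2\pi L^2}\,(P,P)\,,
\end{align}
where $(P,P)$ is the Duhamel two-point function.
Reference~\cite{HG} uses the equal-time fluctuation $\langle P^2\rangle$ instead, which differs because of umklapp processes.
The spectral representation \cite{DLS} and $1\le x\coth x\le1+x^2/3$ give
\begin{align}
0\le\langle P^2\rangle-(P,P)\le\tfrac1{12}\langle[P,[H,P]]\rangle\,.
\end{align}

Only the interaction contributes to the commutator.
The real-space kernel of $k_1$ has absolute row sum $\lesssim\ln L$.
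The double commutator is thus a normal-ordered quartic with coefficient norm $\lesssim uL^2\ln^2L$.
By the Cauchy-Schwarz inequality, each of its monomials has an expectation value of modulus at most $\langle a_\bx^2a_\bx^{\dagger2}\rangle$.
This is $O_*(1)$ by Eq.~\eqref{eq:corr} at $s=0$.
The two definitions of $\rho_\mathrm{s}$ hence differ by $O_*(u)$, and Eq.~\eqref{eq:LO2} holds for both.

\end{document}
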